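\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{\mathbb{Z}^{2N}_d}
\newcommand{\I}{\mathbf{I}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\p}{\mathbf{p}_{\mathbf{NC}}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{Complete asymptotics of multi-point correlations for two dimensional coalescing random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study coalescing simple random walks started from every site of $\Z^2$. Lukins, Tribe and Zaboronski found the leading term of the $N$-point correlation function at fixed positions, with relative error $O(\log^{-1/2+\delta}t)$. We prove that it has an asymptotic expansion to all orders,
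\[
\rho_N(x;t)\sim\frac{c_0(x)}{\pi^N}(\log t)^{N-\binom N2}t^{-N}\Big(1+\frac{b_{N,1}}{\log t}+\frac{b_{N,2}}{\log^2t}+\cdots\Big),
\]
with coefficients independent of $x$. We compute $b_{N,1}$. It never vanishes, so the true order of the error is $1/\log t$. The case $N=1$ refines the Bramson--Griffeath formula to
$\pi t\rho_1(t)=\log t+\gamma+\log16-\frac52+O(1/\log t)$. We also give an expansion that is uniform over all positions, and we prove the conjecture of Lukins, Tribe and Zaboronski that $c_0(x)\sim\prod_{i<j}\log|x_i-x_j|^2$ as the points separate. The results extend to annihilating walks.

The main tools are an approximately harmonic product of potential kernels, and a triangular form of the correlation hierarchy which can be solved one order at a time.
\end{abstract}

\section{Introduction}

\subsection{Statement of the main results.}

Place a particle on each site of $\Z^2$, let the particles perform independent rate one simple random walks, and merge two of them as soon as they share a site. Let $\xi_t(z)$ be the indicator that $z$ is occupied at time $t$. Let $\Zd$ be the set of $N$-tuples $x=(x_1,\ldots,x_N)$ of distinct sites, and put $x_{ij}=x_i-x_j$. The correlation functions are
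\[
\rho_N(x;t)=\E[\xi_t(x_1)\cdots\xi_t(x_N)],\qquad x\in\Zd .
\]
Bramson and Griffeath \cite{BG} proved that the density satisfies
\begin{equation}\label{BG}
\rho_1(t)\sim\frac{\log t}{\pi t}\qquad\mbox{as }t\to\infty.
\end{equation}
Let $\p(x;t)$ be the probability that no two of $N$ independent walks started from $x$ meet by time $t$. Cox, Merle and Perkins \cite[Proposition 1.3]{CMP} showed that $c_0(x)=\lim_{t\to\infty}(\log t)^{\binom N2}\p(x;t)$ exists and is positive. Lukins, Tribe and Zaboronski \cite{LTZ} then proved that, for fixed $x$ and any $\delta>0$,
\begin{equation}\label{LTZ}
\rho_N(x;t)=\frac{c_0(x)}{\pi^N}(\log t)^{N-\binom N2}t^{-N}\Big(1+O\big(\log^{-\frac12+\delta}t\big)\Big).
\end{equation}
Our first result replaces the error term by a complete expansion. Throughout, $\gamma$ is Euler's constant and
\[
\lambda=\gamma+\log16=3.3498\ldots
\]

\begin{Theorem}\label{T1}
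For each $N\ge1$ there are numbers $b_{N,0}=1,b_{N,1},b_{N,2},\ldots$ such that, for every $K\ge1$ and $x\in\Zd$, as $t\to\infty$,
\[
\rho_N(x;t)=\frac{c_0(x)}{\pi^N}(\log t)^{N-\binom N2}t^{-N}
\Big(\sum_{k=0}^{K-1}\frac{b_{N,k}}{\log^kt}+O\Big(\frac1{\log^Kt}\Big)\Big).
\]
For some $A=A(N,K)$, the error is uniform over $\max_{i,j}|x_{ij}|\le\sqrt t/\log^At$. Moreover
\begin{equation}\label{b1}
b_{N,1}=N\Big(\lambda-\frac52\Big)-\binom N2\Big(\lambda-\frac32\Big)-6\binom N3\log\frac43 .
\end{equation}
\end{Theorem}

Here $c_0=1$ when $N=1$. Since $b_{1,1}>0$ and $b_{N,1}<0$ for $N\geq2$, the relative error in (\ref{LTZ}) is exactly of order $1/\log t$. The second result removes every restriction on the positions.

\begin{Theorem}\label{T2}
For each $N\ge1$ there are bounded continuous functions $U_{N,0}=1,U_{N,1},\ldots$ on $(\R^2)^N$ such that, for every $K\ge1$ and uniformly over all $x\in\Zd$,
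\[
\rho_N(x;t)=\Big(\frac{\log t}{\pi t}\Big)^N\p(x;t)
\Big(\sum_{k=0}^{K-1}\frac{U_{N,k}(x/\sqrt t)}{\log^kt}+O\Big(\frac1{\log^Kt}\Big)\Big).
\]
The first correction is
\[
U_{N,1}(y)=N\Big(\lambda-\frac52\Big)+\sum_{i<j}\int_0^1(2-u)\,e^{-|y_i-y_j|^2/2u}\,du .
\]
\end{Theorem}

The same formulae govern other initial conditions, and annihilating walks, in which both particles vanish when they meet.

\begin{Corollary}\label{Cor}
Occupy the sites independently with probability $p\in(0,1]$ at time zero. Up to an error $O(t^{-N-1}\log^{N+8}t)$, uniform in $x$, the $N$-point function is $\rho_N(x;t)$ for coalescing walks and $2^{-N}\rho_N(x;t)$ for annihilating walks. Hence Theorems \ref{T1} and \ref{T2} hold for these systems with the same coefficients, and with a factor $2^{-N}$ in the annihilating case.
\end{Corollary}

A key ingredient is a uniform description of $\p$ and $c_0$. Let $a$ be the potential kernel of the walk (see (\ref{pot})), and set
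\[
\Pi(x)=\prod_{i<j}\pi a(x_{ij}),\qquad d(x)=\min_{i<j}|x_{ij}|.
\]
Let $D(x)\ge d(x)$ be the smallest diameter of a set of three of the points, with $D=\infty$ when $N=2$.

\begin{Theorem}\label{T3}
Let $N\ge2$. Uniformly over all $x\in\Zd$, as $t\to\infty$,
\begin{equation}\label{pnc}
\p(x;t)=\frac{c_0(x)}{\prod_{i<j}\log(t+|x_{ij}|^2)}\Big(1+O\Big(\frac1{\log t}\Big)\Big).
\end{equation}
There is $C=C(N)$ such that, for all $x\in\Zd$,
\begin{equation}\label{c0}
\frac1C\le\frac{c_0(x)}{\Pi(x)}\le C,\qquad\Big|\frac{c_0(x)}{\Pi(x)}-1\Big|\le\frac C{\log(2+D(x))}.
\end{equation}
In particular $c_0(x)=\big(1+O(1/\log d(x))\big)\prod_{i<j}\log|x_{ij}|^2$ as $d(x)\to\infty$.
\end{Theorem}

The last assertion is the conjecture stated in \cite[Section 1.2]{LTZ}. The distances $|x_{ij}|$ need not be comparable.

\head{Paper organisation.} Section \ref{disc} compares the results with earlier work, and Section \ref{sketch} describes the method informally. The proofs are in Section \ref{details}.

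\subsection{Discussion and related results.}\label{disc}

The closest earlier work is \cite{LTZ}, which adapts the rate equation method of van den Berg and Kesten \cite{BK1,BK2} to two dimensions. Besides (\ref{LTZ}), it gives relative errors $O(\log^{-1/2}t)$ for $\rho_1$ and $O(\log\log t/\log t)$ for $\p$ at fixed $x$. Lukins \cite{Luk} studies questions of universality. Yu \cite{Yu} treats heavy-tailed walks on $\Z$ at fixed positions; in the case analogous to ours, the error exponent there is again $\frac12-\delta$. We know of no earlier rigorous determination of a second term for the planar system, even for the density.

Two of our constants have counterparts in non-rigorous renormalisation group calculations in dimension $2-\varepsilon$. The $\frac52$ corresponds to Lee's one-loop correction to the density amplitude \cite{Lee}. The term $\binom N3\log\frac43$ corresponds to the $\varepsilon^2$ term in the survival exponent of vicious walkers, found by Mukherji and Bhattacharjee \cite{MB} and by Cardy and Katori \cite{CK}. The latter paper also predicts a correction $O(1/\log t)$ to $\p$ in the plane. This three-body term shows that the pairwise structure of the leading order does not persist at the next order.

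For separations that grow as powers of $t$, the asymptotic independence of pair collisions goes back to Cox and Griffeath \cite{CG}. Products of logarithms were used as comparison functions for $\p$ by Gaudilli\`ere \cite{Gau}. The centred correlation functions below are the $v$-functions of hydrodynamic limit theory \cite{DP}. Paul and Pulvirenti \cite{PP} use such functions to expand about the mean field limit for bounded interactions. Here the interaction is a hard constraint, and the expansion concerns large times.

We do not claim that the series converge, and we do not obtain a closed form for $c_0$ when $N\ge3$. Apart from standard random walk estimates and voter model duality, the only result we assume is (\ref{BG}).

\subsection{Sketch of the main arguments.}\label{sketch}

\noindent\textbf{Non-collision.} The function $\Pi$ vanishes at collisions. It fails to be harmonic only through three-body terms, whose relative size at time $s$ is $1/(s\log^2s)$. This is integrable, so the mean of $\Pi$ along the killed walk changes little, and Theorem \ref{T3} follows.

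\head{The hierarchy.} Put $g=1/\log t$. Divide $\rho_N$ by $(\log t/\pi t)^N$ and centre it by inclusion--exclusion. At separated points the resulting functions obey, roughly,
\[
t\,\partial_tv_N=t\Delta v_N-Nv_N-\sum_iv_{N+1}(x,x_i)+g\cdot(\mbox{terms linear in }v_{N-2},\ldots,v_{N+1}).
\]
Suppose all the $v_N$ have been expanded to order $g^K$. Then the last term is known to order $g^{K+1}$. Negative correlation makes $v_N$ negligible at this order when $N$ is large. The rest of the system is triangular, and the damping $-Nv_N$ erases the initial condition. So we can solve downwards in $N$ and gain one order.

\head{Nearby points.} Both $\rho_N$ and $\p$ are nearly harmonic for the killed walk. A boundary Harnack estimate shows that their ratio hardly changes over distances $\sqrt t/\log^At$. This carries the expansion from separated points to all points.

\section{Details.}\label{details}

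Theorem \ref{T3} is proved in Section \ref{s1}. Section \ref{s2} contains a priori estimates and Section \ref{s3} the expansion at separated points. The remaining results are proved in Section \ref{s4}.

\head{Notation.} We write
\[
m=\tbinom N2,\qquad g=g(t)=\frac1{\log t},\qquad r=r(t)=\frac{\log t}{\pi t}.
\]
Both $\rho_N$ and $\p$ are set to zero off $\Zd$. We put $\rho_0=1$, and $d(x)=\infty$ if $N\le1$. The tuple $x^k$ is $x$ with its $k$th coordinate removed, $x_I=(x_i)_{i\in I}$, and $\e$ denotes any of the four unit vectors. Under $\PR_x$, the process $X=(X^1,\ldots,X^N)$ consists of independent walks started at $x$. It has generator $\Delta$, semigroup $P_s$ and first collision time $\tau$, and $X^{ij}=X^i-X^j$. We write $\|\cdot\|_q$ for the $L^q$ norm of a random variable. Constants $c,C>0$ may depend on $N$ and on exponents, but not on $x$ or $t$ unless we say so. The time $t$ is always large.

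We use the following standard facts (see \cite[Chapters 2 and 4]{LL}). With $\bar p_s(z)=e^{-|z|^2/s}/(\pi s)$, the transition probability of one walk satisfies
\begin{equation}\label{heat}
\begin{gathered}
p_s(z)\le\frac{C(1+s)}{(1+s+|z|^2)^2},\qquad\sum_z|p_s(z+\e)-p_s(z)|\le Cs^{-1/2},\\
|p_s(z)-\bar p_s(z)|\le Cs^{-3/2}\quad(s\ge1).
\end{gathered}
\end{equation}
The potential kernel is even, is positive and harmonic off the origin, and satisfies
\begin{equation}\label{pot}
a(0)=0,\qquad a(\e)=1,\qquad\pi a(z)=\log|z|^2+2\gamma+\log8+O(|z|^{-2}).
\end{equation}

\subsection{Non-collision for the finite system}\label{s1}

Let $N\ge2$ and $x\in\Zd$. Put $V=\Delta\Pi/\Pi$ on $\Zd$ and $V=0$ elsewhere. Let $w(u)=1/((2+u)\log(2+u))$. By (\ref{pot}), the quantity $\delta_{ij}=a(x_{ij}+\e)/a(x_{ij})-1$ is $O(w(|x_{ij}|))$. Harmonicity gives $\sum_\e\delta_{ij}=0$, so
\begin{equation}\label{V}
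V(x)=\frac14\sum_{i,\e}\Big(\prod_{j\ne i}(1+\delta_{ij})-1-\sum_{j\ne i}\delta_{ij}\Big)
=O\Big({\sum}^*w(|x_{ij}|)\,w(|x_{ik}|)\Big).
\end{equation}
Here $\sum^*$ runs over $i$ and over pairs $j<k$ not containing $i$. For $s\ge0$ define
\[
R_{ij}=(2+s+|x_{ij}|^2)^{1/2},\qquad W(s)=\prod_{i<j}\log R_{ij}^2,\qquad\omega(s)={\sum}^*w(R_{ij})w(R_{ik}).
\]
Each term of $\omega$ is at most $w(\sqrt s)\,w(\sqrt s\vee D(x)/2)$. Splitting the first integral below at $s=D(x)^2$, we get
\begin{equation}\label{omega}
\int_0^\infty\omega\le\frac C{\log(2+D(x))},\qquad\int_t^\infty\omega\le\frac C{\log t}.
\end{equation}
The next lemma is proved at the end of this subsection.

\begin{Lemma}\label{Lfree}
(a) For $0<s_1\le s/2$ and any function $F$ with $\|F(X_s)\|_{3/2}<\infty$,
\[
\big|\E_x[F(X_s);\tau>s_1]-\p(x;s_1)\E_x[F(X_s)]\big|\le C(s_1/s)^{1/6}\|F(X_s)\|_{3/2}.
\]
(b) For $s\ge0$ we have $\|\Pi(X_s)-W(s)\|_q\le CW(s)/\log(2+s)$ for every $q<\infty$, and $\|(\Pi V)(X_s)\|_q\le CW(s)\omega(s)$ for every $q<2$.
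\end{Lemma}

\head{Step 1. An upper bound.} Set $M(s)=\E_x[\Pi(X_s);\tau>s]$ and $M^*(s)=\sup_{u\le s}M(u)$. Since $\Pi$ vanishes at collisions, Dynkin's formula gives
\[
M(0)=\Pi(x),\qquad M'(s)=\E_x[(\Pi V)(X_s);\tau>s].
\]
Let $s\geq2$. If $1+|X^{ij}_s|\ge R_{ij}^{1/2}$ for every pair, then $\Pi(X_s)\ge cW(s)$. By (\ref{heat}), this event fails with probability $O(s^{-1/4})$. Also $W(s)\le C\Pi(x)\log^m(2+s)$. Therefore
\[
\p(x;s)W(s)\le CM(s)+Cs^{-1/4}W(s)\le CM^*(s).
\]
For $s\ge4$, apply Lemma \ref{Lfree}(a) with $s_1=\sqrt s$ and use $W(s)\le2^mW(\sqrt s)$. For $F\geq0$ this gives
\begin{equation}\label{killed}
\E_x[F(X_s);\tau>s]\le C\big(\p(x;\sqrt s)+s^{-1/12}\big)\|F(X_s)\|_{3/2}\le\frac{CM^*(s)}{W(s)}\|F(X_s)\|_{3/2}.
\end{equation}
The final bound is trivial for $s\le4$, when $W(s)\le C\Pi(x)$. Taking $F=|\Pi V|$ yields $|M'|\le CM^*\omega$. By Gronwall's inequality and (\ref{omega}),
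\begin{equation}\label{gron}
M^*(s)\le C\Pi(x),\qquad|M'(s)|\le C\Pi(x)\,\omega(s).
\end{equation}

\head{Step 2. Proof of Theorem \ref{T3}.} By (\ref{gron}) and (\ref{omega}), the limit $M(\infty)$ exists, and
\[
|M(\infty)-\Pi(x)|\le\frac{C\Pi(x)}{\log(2+D(x))},\qquad|M(\infty)-M(t)|\le Cg\Pi(x).
\]
Taking $F=|\Pi-W(t)|$ in (\ref{killed}) gives $|M(t)-W(t)\p(x;t)|\le Cg\Pi(x)$. Hence $M(\infty)=c_0(x)$. The theorem follows once we show that $c_0\ge c\Pi$.

Fix an integer $R$ such that $c_0(x')\ge\Pi(x')/2$ whenever $d(x')\ge R$. Label the points of $x$ in order of nondecreasing first coordinate. For $k=N,N-1,\ldots,1$ in turn, move the $k$th point $kR$ steps to the right. No collision occurs, and the final configuration $x'$ has $d(x')\ge R$ and $\Pi(x')\ge c\Pi(x)$. The walk makes exactly these moves during $[0,1]$ with probability at least $c$. The Markov property gives $c_0(x)\ge c\,c_0(x')\ge c\Pi(x)$. \qed

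\medskip
We record three consequences of Theorem \ref{T3}, for large $s\le t$ and $x\in\Zd$:
\begin{equation}\label{cons}
\begin{gathered}
\p(x;t)\ge cg^m,\qquad\p(x;t)\le Cg\ \mbox{ if }d(x)=1,\\
0\le\p(x;s)-\p(x;t)\le C\,\frac{1+\log(t/s)}{\log s}.
\end{gathered}
\end{equation}

\head{Step 3. The second term at fixed $x$.} In this step constants may depend on $x$. Use Lemma \ref{Lfree}(a) with $s_1=s\log^{-6m-6}s$, noting that $\p(x;s_1)\sim\p(x;s)\sim c_0(x)\log^{-m}s$. It shows that, conditionally on $\tau>s$, the vector $X_s/\sqrt s$ converges in law to $Z$, whose coordinates $Z_i$ are independent with density $\bar p_1$. By (\ref{pot}) and (\ref{V}), under the same conditioning,
\begin{align*}
(\log s)\big(\Pi(X_s)\log^{-m}s-1\big)&\Rightarrow\sum_{i<j}\big(\log|Z_{ij}|^2+2\gamma+\log8\big),\\
s(\log s)^{2-m}(\Pi V)(X_s)&\Rightarrow2\,{\sum}^*\frac{Z_{ij}\cdot Z_{ik}}{|Z_{ij}|^2|Z_{ik}|^2}.
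\end{align*}
By (\ref{killed}), (\ref{gron}) and Lemma \ref{Lfree}(b), the variables on the left have bounded conditional moments of order $6/5$. So their means converge.

The vectors $Z_{12},Z_{13}$ are standard Gaussian with correlation $\frac12$. Thus $\E\log|Z_{12}|^2=\log2-\gamma$. Writing $|z|^{-2}=\frac12\int_0^\infty e^{-\alpha|z|^2/2}d\alpha$ twice, we find
\[
\E\,\frac{Z_{12}\cdot Z_{13}}{|Z_{12}|^2|Z_{13}|^2}=\frac14\int_0^\infty\!\!\int_0^\infty\frac{d\alpha\,d\beta}{((1+\alpha)(1+\beta)-\alpha\beta/4)^2}=\log\frac43 .
\]
The sum $\sum^*$ has $3\binom N3$ terms, so
\[
M(s)=\p(x;s)\log^ms\,\Big(1+\frac{m\lambda+o(1)}{\log s}\Big),\qquad
M'(s)=c_0(x)\frac{6\binom N3\log\frac43+o(1)}{s\log^2s}.
\]
Integrating $M'$ over $[t,\infty)$ gives
\begin{equation}\label{second}
\p(x;t)=c_0(x)g^m\Big(1-\big(m\lambda+6\tbinom N3\log\tfrac43\big)g+o(g)\Big).
\end{equation}

\head{Proof of Lemma \ref{Lfree}.} (a) Let $f(y)=\PR_x[\tau>s_1\mid X_s=y]-\p(x;s_1)$, so that $|f|\le1$. Write $p_s$ also for the product kernel. Since $\I(\tau>s_1)-\p(x;s_1)$ has mean zero,
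\[
\E_x|f(X_s)|=\sum_y\Big|\E_x\big[(\I(\tau>s_1)-\p(x;s_1))\,(p_{s-s_1}(y-X_{s_1})-p_{s-s_1}(y-x))\big]\Big|.
\]
By (\ref{heat}) this is at most $Cs^{-1/2}\E_x|X_{s_1}-x|\le C(s_1/s)^{1/2}$. Now apply H\"older's inequality to $\E_x[(fF)(X_s)]$, with exponents $3$ and $3/2$.

(b) Put $\zeta_{ij}=R_{ij}/(1+|X^{ij}_s|)$. By (\ref{heat}), $\E_x\zeta_{ij}^\beta\le C$ for $0<\beta<2$. Also $\E_x\zeta_{ij}^{-1}\le C$. So $\pi a(X_s^{ij})-\log R^2_{ij}=O(1+|\log\zeta_{ij}|)$ has bounded moments of all orders, which gives the first bound.

Next, $w(|X^{ij}_s|)\le Cw(R_{ij})(1+\zeta_{ij}^{1+\eta})$ for any $\eta>0$. Given $X^i_s$, the variables $\zeta_{ij}$ and $\zeta_{ik}$ are independent. By (\ref{heat}), for $0<\beta<2$,
\[
\E_x[\zeta_{ij}^\beta\mid X_s^i]\le\frac{CR_{ij}^\beta}{(1+\sqrt s+|x_j-X^i_s|)^{\beta}}\le C\Big(1+\frac{|X^i_s-x_i|}{\sqrt{1+s}}\Big)^\beta .
\]
Hence $\|V(X_s)\|_q\le C\omega(s)$ for all $q<2$. H\"older's inequality and the first bound finish the proof. \qed

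\subsection{A priori estimates for the infinite system}\label{s2}

\noindent\textbf{Negative correlation.} In the dual voter model, each ordered pair $(z,z')$ of neighbours has a clock of rate $\frac14$, and $z$ takes the type of $z'$ when it rings. Start each site with its own type, and let $B^z_s$ be the set of sites of type $z$ at time $s$. Time reversal identifies $B^z_t$, jointly in $z$, with the set of initial sites whose particles are at $z$ at time $t$. In particular $\rho_N(x;t)$ is nonincreasing in $t$.

For a finite set $S$ of sites,
\begin{equation}\label{NC}
\E\prod_{z\in S}\xi_t(z)\le\rho_1(t)^{|S|},\qquad\E\prod_{z\in S}(1-\xi_t(z))\le(1-\rho_1(t))^{|S|}.
\end{equation}
Such inequalities are known \cite{Arr,BK2}, and the proof is short. The martingale $\mu^z_s=\PR[B^z_t\ne\emptyset\mid B^z_s]$ is an increasing function of the set $B^z_s$. At each ring at most one set grows and at most one shrinks. So at most two of these martingales jump, and two that jump do so in opposite directions. By the product rule, $\prod_S\mu^z$ and $\prod_S(1-\mu^z)$ are supermartingales. This gives (\ref{NC}).

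Let $f\ge0$ with $\sum f=1$ and $\max f\le\rho_1(t)$, and put $Y=\sum_zf(z)\xi_t(z)$. Following \cite{PS}, expand $e^{\theta Y}$ in products of the $\xi_t(z)$ if $\theta>0$, and of the $1-\xi_t(z)$ if $\theta<0$. The coefficients are nonnegative, so by (\ref{NC}) the mean is at most its value for independent variables. Thus $\E e^{\theta(Y-\rho_1)}\le\exp(\theta^2\rho_1\max f)$ when $|\theta|\max f\le1$. It follows that
\begin{equation}\label{conc}
\|Y-\rho_1(t)\|_q\le C\sqrt{\rho_1(t)\max f}\qquad\mbox{for every }q<\infty.
\end{equation}

\head{The hierarchy.} For a symmetric function $H$ that vanishes when two coordinates coincide, define
\[
T_iH(x)=\frac14\sum_\e H(x,x_i+\e),\qquad\cK H(x)=2\sum_{i<k}\I(x_i=x_k)\,T_iH(x^k).
\]
So $T_iH$ has one variable fewer than $H$. We have $\cK H=0$ on $\Zd$, and $\cK H=\Delta H$ off $\Zd$. (At a point with more than one coincident pair, both sides of the last identity vanish.) The generators of the two systems therefore give, on all of $(\Z^2)^N$,
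\begin{equation}\label{hier}
\partial_t\rho_N=\Delta\rho_N-\cK\rho_N-\sum_{i=1}^NT_i\rho_{N+1},\qquad\partial_t\p=\Delta\p-\cK\p .
\end{equation}
Dropping the terms $T_i\rho_{N+1}$ shows that $\rho_N(x;t)\le\E_x[\rho_N(X_{t/2};t/2);\tau>t/2]$. With (\ref{BG}), (\ref{cons}) and (\ref{NC}) we obtain
\begin{equation}\label{apriori}
\rho_N\le Cr^N,\qquad T_i\rho_{N+1}\le Cgr^{N+1},\qquad T_i\p\le Cg .
\end{equation}
The functions $\dot\rho_N=\partial_t\rho_N$ are bounded and nonpositive, and they also satisfy (\ref{hier}). Hence $\partial_t|\dot\rho_N|\le\Delta|\dot\rho_N|$, so $|\dot\rho_N(t)|\le P_s|\dot\rho_N(t-s)|$. Average this over $s\in[t/4,t/2]$. By (\ref{heat}), $\sum_z\sup_{s\in[t/4,t/2]}p_s(z)\le C$, and so
\begin{equation}\label{time}
|\partial_t\rho_N|\le\frac Ct\sup_y\rho_N(y;t/2)\le\frac{Cr^N}t.
\end{equation}
Also $|\partial_t\p|\le\sum_{i<j}\PR_x[|X^{ij}_t|=1]\le C/t$.

Call a family $H=(H_t)$ of functions on $(\Z^2)^N$ \emph{almost harmonic} if each $H_t$ is symmetric, translation invariant and zero off $\Zd$, and if $|H_t|\le C$ and $|\Delta H_t|\le C/t$ on $\Zd$. By (\ref{hier})--(\ref{time}), both $\p$ and
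\[
u_N=\rho_N/r^N
\]
are almost harmonic. For any such family, Dynkin's formula gives
\begin{equation}\label{dynkin}
H_t(x)=\E_x[H_t(X_s);\tau>s]+O(s/t).
\end{equation}

The next lemma recovers the boundary values $T_iH$ from a local average of $H$. For $t^{-1/2}\le\epsilon\le1$ put
\[
S_iH(x)=(P_{\epsilon t}H)(x,x_i),\qquad\kappa=\frac1{1+g(\log\epsilon+c_1)}.
\]
The constant $c_1$ is defined by $2\pi\int_0^sp_{2u}(0)\,du=\log s+c_1+O(s^{-1/2})$; it exists by (\ref{heat}). Note that $\kappa$ is bounded.

\begin{Lemma}\label{Lflux}
Let $H$ be almost harmonic, $0<\delta\le1$, and $x\in\Zd$ with $d(x)\ge\delta\sqrt t$. If $H$ has $N$ variables, then $P_{\epsilon t}H_t(x)=H_t(x)+O(\epsilon\delta^{-2})$. If $H$ has $N+1$ variables, then
\[
\frac1{\pi g}T_iH_t(x)=\kappa\,S_iH_t(x)+O(\epsilon^{1/3}\delta^{-2}).
\]
\end{Lemma}

We prove this at the end of the subsection. First we draw two conclusions.

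\head{A rate for the density.} This is a version of the rate equation argument of \cite{BK1,LTZ}. We have
\[
P_s\rho_2(0,0)=\E\Big(\sum_zp_s(z)\xi_t(z)\Big)^2-\rho_1\sum_zp_s(z)^2,
\]
which lies between $\rho_1^2-C\rho_1/s$ and $\rho_1^2$. Apply Lemma \ref{Lflux} to $u_2$ with $\epsilon=g^{3/4}$ and $\delta=1$. Together with (\ref{BG}), this gives $-\dot\rho_1=T_1\rho_2=\pi g\rho_1^2(1+O(g^{1/4}))$. Integrating the derivative of $1/\rho_1$, we get
\begin{equation}\label{rate}
\rho_1=r\,(1+O(g^{1/4})).
\end{equation}

\head{Centred correlations.} With $[N]=\{1,\ldots,N\}$, define
\[
v_N(x)=\sum_{I\subset[N]}(-1)^{N-|I|}u_{|I|}(x_I),\qquad\mbox{so that}\qquad u_N(x)=\sum_{I\subset[N]}v_{|I|}(x_I).
\]
In particular $v_0=1$. We claim that, for $s=tg^{1/2}$,
\begin{equation}\label{weak}
\sup_x|P_sv_N(x;t-s)|\le Cg^{N/4}.
\end{equation}
For $\Gamma\subset[N]$ let $Y_\Gamma=r(t-s)^{-|\Gamma|}\sum_z\xi_{t-s}(z)\prod_{i\in\Gamma}p_s(z-x_i)$. M\"obius inversion over set partitions gives
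\[
P_su_{|I|}(x_I;t-s)=\E\sum_{\mathcal P}\prod_{\Gamma\in\mathcal P}(-1)^{|\Gamma|-1}(|\Gamma|-1)!\;Y_\Gamma,
\]
where $\mathcal P$ runs over the partitions of $I$. Hence $P_sv_N$ is the same expression for $I=[N]$, with each $Y_{\{i\}}$ replaced by $Y_{\{i\}}-1$. By (\ref{conc}) and (\ref{rate}), $\|Y_{\{i\}}-1\|_q\le Cg^{1/4}$. If $|\Gamma|\ge2$ and $i\in\Gamma$, then
\[
Y_\Gamma\le(C/(rs))^{|\Gamma|-1}Y_{\{i\}}\le Cg^{|\Gamma|/4}Y_{\{i\}}.
\]
H\"older's inequality now gives (\ref{weak}).

\head{Proof of Lemma \ref{Lflux}.} We drop the subscript $t$. We have $\Delta H=\cK H+O(1/t)$ everywhere. By (\ref{heat}), $\int_0^{\epsilon t}p_{2u}(z)du\le C\epsilon\delta^{-2}$ if $|z|\ge\delta\sqrt t$. The first assertion thus follows from $P_sH-H=\int_0^sP_u\Delta H\,du$.

For the second, we may assume $\delta\ge t^{-1/4}$, since both sides are $O(\log t)$. We first show that
\begin{equation}\label{holder}
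|T_iH(x')-T_iH(x)|\le C\theta^{2/3}\delta^{-2}\qquad\mbox{if }|x'-x|\le\theta\sqrt t .
\end{equation}
We may assume $\theta\le\delta/8$ and, by translation invariance, that $x_i'=x_i$. Move the other coordinates one at a time. At each stage the coordinate being moved, say the $k$th, is at distance at least $\delta\sqrt t/4$ from the other $N$ arguments of $H$. Apply (\ref{dynkin}) with $s=\theta^{2/3}t$. By Doob's inequality, we may ignore collisions involving $X^k$ at a cost $O(s/(\delta^2t))$. After that, $X^k_s$ is independent of everything else in the expectation. By (\ref{heat}), shifting its starting point costs $O(\theta\sqrt{t/s})$. This proves (\ref{holder}).

Since $H(x,x_i)=0$, we have $S_iH(x)=\int_0^{\epsilon t}P_u\cK H(x,x_i)\,du+O(\epsilon)$. As above, the pairs in $\cK$ other than $(i,N+1)$ contribute $O(\epsilon\delta^{-2})$. The pair $(i,N+1)$ contributes
\[
2\int_0^{\epsilon t}\E_{(x,x_i)}\big[\I(X^i_u=X^{N+1}_u)\,T_iH(X^1_u,\ldots,X^N_u)\big]\,du .
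\]
Replace the last factor by $T_iH(x)$. Conditioning on the first $N$ walks and using (\ref{holder}), we see that the error is at most
\[
C\delta^{-2}\int_0^{\epsilon t}\frac{(u/t)^{1/3}}{1+u}\,du\le C\epsilon^{1/3}\delta^{-2}.
\]
What remains is $2T_iH(x)\int_0^{\epsilon t}p_{2u}(0)du=T_iH(x)/(\pi g\kappa)+O(t^{-1/4})$. Multiplying by $\kappa$ completes the proof. \qed

\subsection{The expansion at separated points}\label{s3}

In this subsection a \emph{family} $F=(F_t)$ consists of functions on $(\Z^2)^N$, bounded uniformly in $x$ and in large $t$. Put $\hat F_t(y)=F_t(\lfloor\sqrt t\,y\rfloor)$. For $0<\eta<1$ and Borel functions on $\{y\in(\R^2)^N:d(y)>0\}$, define the norm
\[
[f]_\eta=\sup_y\,(1\wedge d(y))^\eta|f(y)|.
\]
For real $K$, write $F\in\cO_K$ if $[\hat F_t]_\eta=O(g^{K-\eta})$ for every $\eta$. For an integer $K\ge0$, write $F\in\cE_K$ if there are functions $f_0,\ldots,f_{K-1}$, with all the norms $[f_k]_\eta$ finite, such that
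\[
\Big[\hat F_t-\sum_{k<K}f_kg^k\Big]_\eta=O(g^{K-\eta})\qquad\mbox{for every }\eta .
\]
The $f_k$ are unique, and $\cO_K\subset\cE_K$. For $K\le0$ both classes contain all families. The symbol $\cA$ stands for either $\cE$ or $\cO$. The classes are unaffected by adding dummy variables, and $gF\in\cA_{K+1}$ if $F\in\cA_K$.

For $n\ge0$ and $i<k$ define
\begin{align*}
(\cI_nF)_t&=\int_{t^{-1/2}}^1\sigma^nP_{(1-\sigma)t}F_{\sigma t}\,d\sigma,\\
(\cC^{ik}_nF)_t&=2\pi t\int_{t^{-1/2}}^1\sigma^ng(\sigma t)\,P_{(1-\sigma)t}\big[\I(x_i=x_k)F_{\sigma t}(x^k)\big]\,d\sigma .
\end{align*}
We need two lemmas, proved at the end of the subsection. The first is a standard argument of Campanato type. It allows us to use cutoffs that vary with $t$.

\begin{Lemma}\label{Lcamp}
Let $\Phi_t$ take values in a Banach space, let $K\ge1$ be an integer, and let $0<\eta<1$. Suppose that for each small $h$ there is a polynomial $Q_h$ of degree less than $K$ with $\|\Phi_t-Q_h(g)\|\le Ch^{K-\eta}$ whenever $g\in[h/4,h]$. Then a single polynomial $Q$ of degree less than $K$ satisfies $\|\Phi_t-Q(g)\|=O(g^{K-\eta})$.
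\end{Lemma}

\begin{Lemma}\label{Lclose}
(a) If $F\in\cA_K$, then $\cI_nF\in\cA_K$ and $\cC^{ik}_nF\in\cA_{K+1}$. If $F\in\cO_K$ and the two integrals are restricted to $\sigma\ge1-g^{1/2}$, then both lie in $\cO_{K+1/2}$.

(b) Let $F,F'\in\cA_K$ and $F''\in\cA_{K-1}$. Suppose that a family $G$ satisfies
\[
G=\kappa(S_iF+F')+(1-\kappa)F''+O(\epsilon^{1/3}\delta^{-2})\qquad\mbox{on }\{d(x)\ge\delta\sqrt t\},
\]
uniformly in $\epsilon\in[t^{-1/2},1]$ and $\delta\in(0,1]$. Then $G\in\cA_K$.
\end{Lemma}

\head{Step 1. The centred hierarchy.} Since $t\dot r/r=g-1$ and $tr=1/(\pi g)$, equation (\ref{hier}) becomes
\[
t\,\partial_tu_N=t\Delta u_N-t\cK u_N+N(1-g)u_N-\frac1{\pi g}\sum_iT_iu_{N+1}.
\]
For $i\in[N]$ define
\begin{align*}
J^i_N(x)&=\frac1{\pi g}\sum_{i\in I\subset[N]}(-1)^{N-|I|}\,T_iu_{|I|+1}(x_I),\\
\Sigma^i_N(x)&=(1-g)\big(v_N(x)+v_{N-1}(x^i)\big)+v_N(x)-J^i_N(x).
\end{align*}
Here $T_i$ acts on the variable $x_i$. These families are bounded, by (\ref{apriori}). Take the alternating sum of the equations for $u_{|I|}(x_I)$, using $\sum_{I\ni i}(-1)^{N-|I|}u_{|I|}(x_I)=v_N(x)+v_{N-1}(x^i)$. The result is the exact equation
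\begin{equation}\label{veq}
t\,\partial_tv_N=t\Delta v_N-Nv_N+\sum_i\Sigma^i_N-2\pi gt\sum_{i<k}\I(x_i=x_k)J^i_{N-1}(x^k).
\end{equation}
Duhamel's formula for $t^Nv_N$, started at time $\sqrt t$, gives for $N\ge1$
\begin{equation}\label{duh}
v_N=\sum_i\cI_{N-1}\Sigma^i_N-\sum_{i<k}\cC_N^{ik}J^i_{N-1}+O(t^{-1/2}).
\end{equation}

Next, with one further variable $z$, we have the identity
\[
\sum_{I\ni i}(-1)^{N-|I|}u_{|I|+1}(x_I,z)=v_{N+1}(x,z)+v_N(x)+v_N(x^i,z)+v_{N-1}(x^i).
\]
Apply both parts of Lemma \ref{Lflux}. On $\{d(x)\ge\delta\sqrt t\}$, up to errors $O(\epsilon^{1/3}\delta^{-2})$,
\begin{align}
J^i_N&=\kappa\big(S_iv_{N+1}+2v_N+v_{N-1}(x^i)\big),\label{Jeq}\\
\Sigma^i_N&=-\kappa S_iv_{N+1}+(1-\kappa)\big(2v_N+v_{N-1}(x^i)\big)-g\big(v_N+v_{N-1}(x^i)\big).\nonumber
\end{align}
Lemma \ref{Lclose}(b) turns these formulae into two rules:
\begin{align}
v_{N+1},v_N,v_{N-1}\in\cA_K&\ \Longrightarrow\ J^i_N\in\cA_K,\label{R1}\\
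v_{N+1}\in\cA_{K+1}\ \mbox{ and }\ v_N,v_{N-1}\in\cA_K&\ \Longrightarrow\ \Sigma^i_N\in\cA_{K+1}.\label{R2}
\end{align}
Combining them with (\ref{duh}) and Lemma \ref{Lclose}(a), we obtain
\begin{equation}\label{R3}
v_{N+1}\in\cA_{K+1}\ \mbox{ and }\ v_N,v_{N-1},v_{N-2}\in\cA_K\ \Longrightarrow\ v_N\in\cA_{K+1}.
\end{equation}
The hypothesis on $v_{N-2}$ is omitted when $N=1$.

\head{Step 2. Large $N$.} We claim that, for every $K$, we have $v_N\in\cO_K$ for all sufficiently large $N$. This is true for $K=0$. Suppose it holds for $K$. By (\ref{R1}) and (\ref{R2}), $\Sigma^i_N$ and $J^i_{N-1}$ lie in $\cO_K$ for large $N$. Apply Duhamel's formula to (\ref{veq}), now starting at time $t-tg^{1/2}$. The initial term is $O(g^{N/4})$ by (\ref{weak}). The integrals are those in (\ref{duh}) restricted to $\sigma\ge1-g^{1/2}$, so they lie in $\cO_{K+1/2}$. Thus the claim holds for $K+\frac12$, and by induction for all $K$.

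\head{Step 3. All orders.} Suppose that $v_N\in\cE_K$ for all $N$; this is true for $K=0$. By Step 2, $v_N\in\cE_{K+1}$ for large $N$. Downward induction on $N$, using (\ref{R3}), extends this to all $N$. Hence
\begin{equation}\label{all}
u_N\in\cE_K\qquad\mbox{for all }N\mbox{ and }K.
\end{equation}

The same holds for $\p$, more simply. Apply Duhamel's formula to (\ref{hier}) from time zero. The initial term is $1+O(1/t)$, and times before $\sqrt t$ contribute $O(t^{-1/2})$. So
\begin{equation}\label{pduh}
\p=1-\sum_{i<k}\cC_0^{ik}\Big[\frac{T_i\p}{\pi g}\Big]+O(t^{-1/2}).
\end{equation}
If $\p\in\cE_K$, then $T_i\p/(\pi g)\in\cE_K$ by Lemmas \ref{Lflux} and \ref{Lclose}(b). Then (\ref{pduh}) gives $\p\in\cE_{K+1}$. Thus $\p\in\cE_K$ for all $K$.

\head{Step 4. The first coefficients.} Use Step 2 and (\ref{R3}) with $\cA=\cO$. Taking $K=0$ gives $v_N\in\cO_1$ for all $N\ge1$. Taking $K=1$ then gives $v_N\in\cO_2$ for all $N\ge3$. By (\ref{R2}), $\Sigma^i_2\in\cO_2$. By (\ref{Jeq}) and Lemma \ref{Lclose}(b), $J^1_1-1\in\cO_1$. So (\ref{duh}) shows that $v_2+\cC^{12}_21\in\cO_2$. In the same way (\ref{pduh}) gives first $\p-1\in\cO_1$, then $T_i\p/(\pi g)-1\in\cO_1$, and finally $\p-1+\sum_{i<k}\cC_0^{ik}1\in\cO_2$.

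By (\ref{heat}) and dominated convergence, the coefficient of $g$ in $\cC_n^{ik}1$ is $\phi_n(y_{ik})$, where
\[
\phi_n(z)=\int_0^1\frac{(1-u)^n}{u}\,e^{-|z|^2/2u}\,du .
\]
Let $b$ be the coefficient of $g$ in $v_1$, which is a constant. For fixed $y$ with $d(y)>0$ we conclude that
\begin{equation}\label{first}
\begin{aligned}
u_N(\lfloor\sqrt t\,y\rfloor;t)&=1+g\Big(Nb-\sum_{i<k}\phi_2(y_{ik})\Big)+o(g),\\
\p(\lfloor\sqrt t\,y\rfloor;t)&=1-g\sum_{i<k}\phi_0(y_{ik})+o(g).
\end{aligned}
\end{equation}

\head{Proof of Lemma \ref{Lcamp}.} Let $h=2^{-n}$. The polynomial $Q_h-Q_{h/2}$ is $O(h^{K-\eta})$ on $[h/4,h/2]$. By Lagrange interpolation, its $k$th coefficient is $O(h^{K-k-\eta})$. These bounds are summable in $n$, since $k\le K-1$. So the coefficients of $Q_h$ converge to those of a polynomial $Q$, and $\|Q-Q_h\|=O(h^{K-\eta})$ on $[0,h]$. \qed

\head{Proof of Lemma \ref{Lclose}.} Fix $\eta$, and take $K\geq0$. Let $h$ be small and $g\in[h/4,h]$. Set $\epsilon=h^A$, where $A=6(K+1)/\eta$.

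Consider an error that is $O(1\wedge\epsilon^{1/3}\delta^{-2})$ on $\{d(x)\ge\delta\sqrt t\}$, for every $\delta\le1$. After rescaling, its $\eta$-norm is $O(\epsilon^{\eta/6})=O(h^{K+1})$, so it can be discarded. This applies to the error in (b). It also applies to the parts of the integrals in (a) with $\sigma<\epsilon$ or $\sigma>1-\epsilon$. The only such part that is not $O(\epsilon)$ comes from $\cC$, and it is at most
\[
Cg\int_0^{\epsilon t}p_{2u}(x_{ik})\,du\le C(1\wedge\epsilon\delta^{-2}).
\]

All the remaining transition kernels run for a time at least $\epsilon t$, and $1/\epsilon$ is at most a power of $\log t$. By (\ref{heat}), their rescaled versions differ from Gaussian kernels by $O(t^{-c})$, both uniformly and in $L^1$. Replace them by these Gaussian kernels. For $\cC$ use the identity
\[
\bar p_u(z-y_i)\,\bar p_u(z-y_k)=\bar p_{2u}(y_{ik})\,\bar p_{u/2}\big(z-\tfrac12(y_i+y_k)\big).
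\]
The rescaled forms of $\cI_nF$, $\cC_n^{ik}F$ and $S_iF$ then all become
\[
\int\mathsf k(y;d\sigma,dy')\,\hat F_{\sigma t}(y'/\sqrt\sigma),
\]
with an extra factor $g(\sigma t)$ in the case of $\cC$. The nonnegative kernel $\mathsf k$ depends on $h$ but not on $t$. It is supported on $\sigma\in[\epsilon,1]$ and has mass at most $C\log(1/\epsilon)$. Given $\sigma$, it is a multiple of a Gaussian law whose real coordinates are independent with variances at least $\epsilon/4$. Since $d(y'/\sqrt\sigma)\ge d(y')$, it follows that for $0<\beta<1$
\begin{equation}\label{kernel}
\sup_y\int\mathsf k(y;d\sigma,dy')\,\big(1\wedge d(y'/\sqrt\sigma)\big)^{-\beta}\le C\epsilon^{-\beta/2}\log(1/\epsilon).
\end{equation}

Insert the expansions of $F,F',F''$, measuring their remainders in the norm $[\,\cdot\,]_\beta$ with $\beta=\eta/(A+2)$. Expand $\kappa$ and the powers of $g(\sigma t)=g/(1+g\log\sigma)$ by Taylor's formula in $g$. This is legitimate because $g\log(1/\epsilon)=O(h\log(1/h))$. Let $K'=K+1$ for $\cC$, and $K'=K$ otherwise. We obtain a polynomial in $g$ of degree less than $K'$, whose coefficients depend on $h$ but not on $t$. For the term $F''$ we have used that $1-\kappa$ is divisible by $g$. By (\ref{kernel}), the remainder has $\eta$-norm at most
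\[
Ch^{K'-\beta}\epsilon^{-\beta}\log^{C}(1/h)\le Ch^{K'-\eta}.
\]
Lemma \ref{Lcamp} now gives the assertions for $\cE$. For $\cO$ there is nothing to expand, and the same bound is the assertion. Finally, restricting to $\sigma\ge1-g^{1/2}$ improves (\ref{kernel}) by a factor $h^{1/2}$ for $\cI$, and does not increase it for $\cC$. \qed

\subsection{Correlations at arbitrary points}\label{s4}

The following boundary Harnack estimate is proved at the end of the subsection.

\begin{Lemma}\label{Lratio}
Let $H$ be almost harmonic. For every $K$ there is $A$ such that
\[
\Big|\frac{H_t(x)}{\p(x;t)}-\frac{H_t(x')}{\p(x';t)}\Big|\le Cg^K\qquad\mbox{for all }x,x'\in\Zd\mbox{ with }|x-x'|\le\sqrt t\,g^A .
\]
\end{Lemma}

\head{Step 1. Uniform expansion of ratios.} Suppose that $H$ is almost harmonic and lies in $\cE_K$ for every $K$. For $y\in(\R^2)^N$, let $\Phi_t(y)=H_t(x)/\p(x;t)$, where $x$ is a point of $\Zd$ nearest to $\sqrt t\,y$.

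Fix $K$ and take $A$ from Lemma \ref{Lratio}. For each small $h$ and each $y$, choose $y_h$ with
\[
|y_h-y|\le Ch^{A+1},\qquad d(y_h)\ge h^{A+1}.
\]
For example, round $y$ to distinct points of $h^{A+1}\Z^2$. If $g\in[h/4,h]$, then Lemma \ref{Lratio} gives
\[
\Phi_t(y)=\frac{H_t(\lfloor\sqrt t\,y_h\rfloor)}{\p(\lfloor\sqrt t\,y_h\rfloor;t)}+O(h^K).
\]
For every $\beta>0$, the numerator and denominator have expansions with coefficients $O(h^{-\beta})$ and remainders $O(h^{K-\beta})$, uniformly in $y$. The denominator starts with $1$. Dividing, with $\beta$ small, we approximate $\Phi_t$ uniformly by a polynomial in $g$ of degree less than $K$, with error $O(h^{K-1/2})$.

Apply Lemma \ref{Lcamp} in the space of bounded functions. Since $K$ is arbitrary and the coefficients are unique, there are bounded functions $U_k$ such that, for every $K$,
\begin{equation}\label{unif}
\sup_y\Big|\Phi_t(y)-\sum_{k<K}U_k(y)g^k\Big|=O(g^K).
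\end{equation}
If $|y-y'|\le(h/4)^{A+1}$, then Lemma \ref{Lratio} and (\ref{unif}) give $\sum_{k<K}(U_k(y)-U_k(y'))g^k=O(h^K)$ for $g\in[h/4,h]$. Hence $|U_k(y)-U_k(y')|\le Ch^{K-k}$, and each $U_k$ is continuous.

By translation invariance and Lemma \ref{Lratio} we also have, after increasing $A$,
\begin{equation}\label{origin}
\frac{H_t(x)}{\p(x;t)}=\sum_{k<K}U_k(0)g^k+O(g^K)\qquad\mbox{if }\max_{i,j}|x_{ij}|\le\sqrt t\,g^A.
\end{equation}

\head{Step 2. Proof of Theorems \ref{T1} and \ref{T2}.} For $N=1$, the existence of the expansions is (\ref{all}). For $N\geq2$, take $H=u_N$ in (\ref{unif}). This gives Theorem \ref{T2}, apart from the value of the constant $b$. Indeed, by (\ref{first}) and continuity,
\[
U_{N,0}=1,\qquad U_{N,1}(y)=Nb+\sum_{i<j}\int_0^1(2-u)e^{-|y_{ij}|^2/2u}du .
\]
In particular $U_{N,1}(0)=Nb+\frac32m$.

Next take $H_t=\p(\cdot\,;2t)$. This family is almost harmonic. It lies in every $\cE_K$, by a change of scale and Taylor expansion of $g(2t)$, and its leading coefficient is $1$. Let
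\[
f(t)=\log\big(\p(x;t)\log^mt/c_0(x)\big),
\]
which tends to zero for each $x$. By (\ref{origin}), there are constants $\beta_k$, independent of $x$, such that
\[
f(2t)-f(t)=\sum_{k=1}^K\beta_kg^k+O(g^{K+1}),
\]
uniformly for $\max|x_{ij}|\le\sqrt t\,g^A$, with a suitable $A$. For large $t$ this range increases with $t$, so we can sum over the times $2^nt$, $n\ge0$. Convergence of $f$ forces $\beta_1=0$. For $k\geq2$, the sum $\sum_n(\log t+n\log2)^{-k}$ has an expansion in powers of $g$, by the Euler--Maclaurin formula. Hence $\p(x;t)/(c_0(x)g^m)$ has an expansion with coefficients independent of $x$ and with error $O(g^K)$, uniformly in the same range.

Multiplying this by (\ref{origin}) for $H=u_N$ gives the expansion in Theorem \ref{T1}. By (\ref{second}),
\[
b_{N,1}=Nb+\tfrac32m-m\lambda-6\tbinom N3\log\tfrac43 .
\]
It remains to find $b=b_{1,1}$. By (\ref{c0}), $c_0(0,\e)=\pi a(\e)=\pi$. Therefore
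\[
-\dot\rho_1(t)=\rho_2(0,\e;t)=\frac{\log t+b_{2,1}+O(g)}{\pi t^2}.
\]
Integrating over $[t,\infty)$ gives $b=1+b_{2,1}=1+2b+\frac32-\lambda$. So $b=\lambda-\frac52$, which proves (\ref{b1}) and the formula for $U_{N,1}$. \qed

\head{Step 3. Proof of Corollary \ref{Cor}.} Let $n_i(t)=|B^{x_i}_t|$ and $n(t)=\min_in_i(t)$, so that $\rho_N(x;t)=\PR[n(t)\ge1]$. A site is occupied in the coalescing system if some initial particle leads to it. It is occupied in the annihilating system if an odd number of them do. The sets $B^{x_i}_t$ are disjoint. So the two correlation functions are $\E\prod_i(1-\alpha^{n_i(t)})$ with $\alpha=1-p$, and $2^{-N}$ times this expression with $\alpha=1-2p$. (Here $0^0=1$.)

Let $k=\lceil\log^4t\rceil$. Until it hits zero, $n_i$ is a simple symmetric random walk run at a rate of at least one. From any value at most $k$, it therefore hits zero within time $k^2$ with probability at least $c$. By (\ref{time}),
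\begin{equation}\label{small}
\PR[1\le n(t)\le k]\le C\big(\rho_N(x;t)-\rho_N(x;t+k^2)\big)\le Ck^2r^N/t .
\end{equation}
On $\{n(t)>k\}$ the product is $1+O(|\alpha|^k)$. This proves the corollary when $|\alpha|<1$.

For $\alpha=-1$, apply (\ref{small}) at time $t-1$, and condition on a state at that time with $n(t-1)>k$. Then $n(t)\ge1$ except with probability $O(e^{-ck})$, since each site keeps its type unless one of its own clocks rings. So it suffices to show that $(-1)^{|B_t|}$ has conditional mean $O(e^{-c\sqrt k})$, where $B$ is the union of any nonempty collection of the $N$ clusters.

By the isoperimetric inequality, we can choose at least $c\sqrt k$ pairs $(z,z')$ of neighbours, at mutual distance at least $3$, with $z\in B_{t-1}$ and $z'\notin B_{t-1}$. Call such a pair isolated if no clock involving $z$ or $z'$ rings during $[t-1,t]$, other than that of $(z,z')$ itself. The pairs are isolated independently, with a fixed positive probability. Condition on all clocks except those of the isolated pairs. Each isolated pair then independently removes $z$ from $B$ with probability $1-e^{-1/4}$, and has no other effect. Each one thus multiplies the mean of the sign by $2e^{-1/4}-1\in(0,1)$, which gives the required bound.

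Finally, $\rho_N\ge cr^Ng^m$ by Theorem \ref{T2} and (\ref{cons}). So the error is negligible in both expansions. \qed

\head{Proof of Lemma \ref{Lratio}.} We show by induction on $n$ that there is $A_n\geq0$ with the following property. For each $x'$ and each large $t$ there is a number $\alpha$, with $|\alpha|\le C$, such that
\[
|H_t-\alpha\,\p(\cdot\,;t)|\le Cg^{n/2}
\]
on the ball $\mathcal B$ of centre $x'$ and radius $R=\sqrt t\,g^{A_n}$. The constants may depend on $n$. For $n=0$ take $\alpha=0$.

Assume the statement for $n$. Put $G=H_t-\alpha\,\p(\cdot\,;t)$ and $G^\circ=G\,\I_{\mathcal B}$, so that $|G^\circ|\le Cg^{n/2}$. Let $s=R^2g^{n+1}$ and $s_1=sg^6$, and suppose $|x-x'|\le g\sqrt s$. By (\ref{cons}), $\p(x;s_1)-\p(x;t)=O(g^{1/2})$. For $x\in\Zd$ we then have
\begin{align*}
G(x)&=\E_x[G^\circ(X_s);\tau>s]+O(g^{n+1})\\
&=\E_x[G^\circ(X_s);\tau>s_1]+O(g^{(n+1)/2})\\
&=\p(x;s_1)\,P_sG^\circ(x)+O(g^{(n+1)/2})\\
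&=\p(x;t)\,P_sG^\circ(x')+O(g^{(n+1)/2}).
\end{align*}
The first line uses (\ref{dynkin}) and Chebyshev's inequality. The second uses the bound on $\p(x;s_1)-\p(x;t)$, and the third uses Lemma \ref{Lfree}(a). The last line uses the same bound again, together with the gradient estimate in (\ref{heat}).

Thus the statement holds for $n+1$, with $\alpha+P_sG^\circ(x')$ in place of $\alpha$ and with radius $g\sqrt s$. To finish, take $n\ge2(K+m)$ and divide by $\p\ge cg^m$. \qed

\end{document}
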